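\documentclass[reqno]{amsart}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\d{{\mathrm d}}
\def\L{\mathcal{L}}
\def\G{\mathcal{G}}
\def\m{\mathfrak{m}}
\newcommand*{\re}{{\mathrm{e}}}
\newcommand*{\ri}{{\mathrm{i}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Freezing of vibrations in the thermodynamic limit]%
{Freezing of molecular vibrations in the thermodynamic limit by
optimal balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 70H11; Secondary 82C05, 37J40}

\begin{document}

\begin{abstract}
Boltzmann and Jeans conjectured that the molecular vibrations in a
classical gas exchange energy with the other degrees of freedom only
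over times which grow exponentially with the vibration frequency
$\omega$.  The known proofs need $\omega$ to grow with the number of
molecules.  We prove a bound which is uniform in the number of
molecules at fixed density and temperature.  For rotating and
vibrating molecules with a bounded analytic repulsive interaction, we
construct, at any density, an extensive adiabatic invariant whose
equilibrium fluctuations persist for times $\exp(c \omega^{2/3})$.  At
low density, the same is true of the vibrational energy itself.  The
exponent is the one predicted by Landau and Teller; for the potential
$|q|^{-m}$, we obtain the predicted value $2m/(3m+2)$.  Further,
suitably prepared states with different vibrational and translational
temperatures survive on this time scale in exponentially large
volumes.  The invariant comes from optimal balance, i.e., from ramping
up the slow Hamiltonian from zero to full strength.  The main new step
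is an average over complex ramp rates.
\end{abstract}

\maketitle

\section{Introduction}

The vibrations of diatomic molecules contribute far less to the
measured specific heat of a gas than equipartition demands.  Boltzmann
\cite{Boltzmann} and Jeans \cite{Jeans} proposed a classical
explanation: a vibration of high frequency $\omega$ is hardly excited
by a smooth collision, so it takes an exponentially long time to
equilibrate.  Landau and Teller \cite{LandauTeller} made this
quantitative.  A collision at relative energy $e$ lasts for a time of
order $e^{-1/2}$ and transfers an energy of order
$\exp(-c \omega e^{-1/2})$.  Against the Boltzmann weight
$\exp(-\beta e)$, the dominant collisions have $e \sim \omega^{2/3}$,
which suggests the relaxation time $\exp(c \omega^{2/3})$.  For a
potential $|q|^{-m}$, the duration is $e^{-1/2-1/m}$ and the exponent
becomes $2m/(3m+2)$.

The rigorous theory is due to Benettin, Galgani, and Giorgilli
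\cite{BGG1,BGG2}.  For $N$ identical molecules, they prove that the
vibrational energy is frozen for times $\exp(\omega/\omega_*)$.
However, $\omega_*$ depends on $N$ and on the total energy, and the
estimate becomes void in the thermodynamic limit.  Infinitely many
oscillators can be treated when the total energy is finite
\cite{BambusiGiorgilli}.  The Landau--Teller approximation has been
justified for a single collision \cite{BCG} and studied in a model of
successive independent collisions \cite{BHS}.  At positive energy per
degree of freedom, the available results concern lattices.  Carati
\cite{Carati} proposed to measure adiabatic invariants in $L^2$ of the
Gibbs measure.  In this sense, Carati and Maiocchi
\cite{CaratiMaiocchi} obtained stretched exponential times for a
Klein--Gordon chain, and Maiocchi \cite{Maiocchi} obtained power laws
for a diatomic chain.  For lattices of bounded quantum or classical
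spins, exponential times are known for all initial states
\cite{ADHH,Gallone,Mori}.  A gas differs from these systems in that the
velocities, the number of neighbors, and possibly the forces are all
unbounded.

To our knowledge, two questions have remained open.  Does an
exponential law hold for a gas at fixed positive density and
temperature, uniformly in $N$?  And if it does, can the Landau--Teller
exponent be reached without assuming that collisions are binary and
independent?

In this paper, we answer both questions affirmatively for equilibrium
time correlations and repulsive interactions.  Let $a=2/3$ for bounded
analytic potentials and $a = 2m/(3m+2)$ for inverse powers.  At every
density and temperature, we find an extensive observable, independent
of energy and momentum, which drifts at a rate at most
$\exp(-c\omega^a)$ relative to the size of its fluctuations.  At low
density, it follows that the normalized autocorrelation of the
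vibrational energy is bounded below by
\begin{equation*}
  1 - C \, \omega^{-2} - C \, t^2 \, \re^{-2c\omega^a} \,,
\end{equation*}
with constants that do not depend on $N$.  For a finite difference
between vibrational and translational temperature, we prove freezing
in volumes up to $\exp(c\omega^a)$, but not in the full thermodynamic
limit.  All our results are lower bounds on the relaxation time.  We
do not prove that relaxation eventually takes place.

The method is borrowed from geophysical fluid dynamics.  Optimal
balance, introduced by Vi\'udez and Dritschel \cite{VD} and analyzed
by Gottwald, Mohamad, and Oliver \cite{GMO} and by Masur, Mohamad, and
Oliver \cite{MMO}, separates fast from slow motion by a ramp which
connects a linear system, where the separation is obvious, to the full
system.  An asymptotic normal form enters only as a tool of analysis,
and one settles for an exponentially small residual.  We apply this
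idea to an observable rather than to a phase point.  The benefit is
that the ramped problem is solved by explicit nested Poisson brackets,
which can be estimated uniformly in $N$, and that no estimate on the
normal form is needed.  The ramps of \cite{GMO,MMO} are flat at both
ends, hence not analytic, and this costs in the exponent.  We use the
exponential ramp of Gell-Mann and Low \cite{GellMannLow} instead, and
recover flatness by averaging over a circle of complex ramp rates.
The resulting series is the classical formal adiabatic invariant, cf.\
\cite{Kruskal}.  Poles in a regularizing parameter are removed in a
related way in \cite{NPST}.

Section~\ref{s.model} describes the gas and the properties of its
Gibbs measure that we need.  In Section~\ref{s.ob}, we construct the
invariant.  Section~\ref{s.estimates} bounds the nested brackets by
sums over trees.  The main results, Theorems~\ref{t.invariant}
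and~\ref{t.energy}, are in Section~\ref{s.freezing}, and the
two-temperature result, Theorem~\ref{t.two}, is in
Section~\ref{s.two}.  We close with a discussion of what is not
covered.  An appendix recalls a variance inequality for dilute gases.

\section{The model}
\label{s.model}

Let $d \geq 2$ and let $\T$ be a flat cubic $d$-torus of volume
$V \geq 1$.  We write $|q|$ for the distance of $q \in \T$ from the
origin.  A molecule has a center $q \in \T$, an axis $u \in S^{d-1}$,
and a vibrational coordinate $\xi \in \R$.  The corresponding momenta
are $p$, the angular momentum
$\ell = (\ell_{\kappa\kappa'})_{\kappa<\kappa'}$, and $\eta$.  We write
$x$ for the state of a molecule, a point in the cotangent bundle of
$\T \times S^{d-1} \times \R$.  The Hamiltonian of $N$ molecules is
$H = H_0 + H_1$, where
\begin{subequations}
  \label{e.H}
\begin{align}
  H_0 & = \frac12 \sum_{i} \bigl( \eta_i^2 + \omega^2 \xi_i^2 \bigr) \,, \\
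  H_1 & = \frac12 \sum_{i} \bigl( |p_i|^2 + g(\xi_i) \, |\ell_i|^2 \bigr)
        + \sum_{i<j} \phi(x_i,x_j) \,.
\end{align}
\end{subequations}
Thus, $H_0$ is the vibrational energy and $1/g$ is the moment of
inertia.  The pair potential $\phi(x,x')$ is symmetric in its two
arguments and depends only on $q-q'$, $u$, $u'$, $\xi$, and $\xi'$.

We assume that there are constants $A \geq 1$ and $\gamma \geq 0$ and
even $C^1$ functions $w$ and $U$ on $\T$ such that, for all $k \geq 0$,
\begin{subequations}
  \label{e.ass}
\begin{gather}
  g \geq 1/A \,, \qquad |g^{(k)}| \leq A^{k+1} \, k! \,,
  \label{e.ass.g} \\
  \phi \geq U \,, \qquad
  |D^k \phi| \leq A^{k+1} \, k! \, w \, (1+U)^{1+\gamma k} \,,
  \label{e.ass.phi} \\
  0 \leq w \leq A \,, \qquad \int_\T w \, \d q \leq A \,, \qquad
  |\nabla w| \leq A \, w \,, \label{e.ass.w} \\
  0 \leq U \leq A \, (1+|q|^{-A}) \,, \qquad
  |\nabla U| \leq A \, (1+U)^{1+\gamma} \,. \label{e.ass.U}
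\end{gather}
\end{subequations}
In \eqref{e.ass.phi}, $w$ and $U$ are evaluated at $q-q'$, and $D^k$
is any product of $k$ operators taken from the partial derivatives in
$q$, $q'$, $\xi$, $\xi'$ and the infinitesimal rotations of $u$ or
$u'$ in a coordinate plane.  We allow $U \to \infty$ as $q \to 0$, in
which case configurations with coinciding centers are removed from
phase space.  By conservation of energy, $H$ generates a complete flow
$S_t$.  We set
\begin{equation}
  b = \frac12 + \gamma \qquad \text{and} \qquad
  a = \frac1{1+b} = \frac2{3+2\gamma} \,.
\end{equation}

There are two basic examples.  Let $f(u,u',\xi,\xi')$ be symmetric
under exchange of the molecules, bounded below by a positive constant,
and bounded and analytic in a uniform complex neighborhood of its real
domain.  Then the periodization of $f \exp(-\sqrt{1+|q|^2})$ satisfies
\eqref{e.ass} with $U=0$ and $\gamma=0$, so that $a=2/3$.  The
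periodization of $f \, |q|^{-m}$, $m>d$, satisfies \eqref{e.ass} with
$\gamma=1/m$, so that $a = 2m/(3m+2)$; here $w$ and $U$ are the
periodizations of $(1+|q|^2)^{-m/2}$ and of a multiple of $|q|^{-m}$.
In both cases, $A$ does not depend on $V$.

Fix $\beta>0$ and $\varrho>0$, and let $2 \leq N \leq \varrho V$ and
$\omega \geq 1$.  The Gibbs measure $\mu$ has density proportional to
$\re^{-\beta H}$ with respect to the Liouville measure.  We write $\E$
for its expectation and $\|\cdot\|$ for the norm of $L^2(\mu)$.
Throughout, $C$ and $c$ denote positive constants which depend only on
$d$, $A$, $\gamma$, $\beta$, and $\varrho$.  In particular, they do
not depend on $N$, $V$, or $\omega$.

Let $\m$ be the Gibbs measure of a single molecule.  Under $\m$, the
center $q$ is uniformly distributed and independent of all other
variables.  By \eqref{e.ass.g}, the quantity
$Y = 1 + |p|^2 + |\ell|^2 + \eta^2 + \omega^2\xi^2$ satisfies
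\begin{equation}
  \label{e.Y}
  \int Y^s \, \d \m \leq (C \, (1+s))^s \quad \text{for } s \geq 0 \,.
\end{equation}
The following bound on correlation functions is classical for
repulsive potentials \cite{Ruelle}.  We include the proof, since we
need to retain the Boltzmann factor.

\begin{lemma} \label{l.ruelle}
For every $j \geq 1$ and $F \geq 0$,
\begin{equation}
  \label{e.ruelle}
  \E \sum_{i_1, \dots, i_j \text{ distinct}} F(x_{i_1}, \dots, x_{i_j})
  \leq (CN)^j \int F \,
       \exp \Bigl( -\beta \sum_{k<l \leq j} U(q_k-q_l) \Bigr) \,
       \d \m^{\otimes j} \,.
\end{equation}
\end{lemma}

\begin{proof}
Set $Q_n = \int \exp(-\beta \sum_{k<l \leq n} \phi(x_k,x_l)) \,
\d \m^{\otimes n}$.  As $\phi \geq U \geq 0$, estimate
\eqref{e.ruelle} holds with $N^j \, Q_{N-j}/Q_N$ in place of $(CN)^j$.
It is therefore enough to show that
\begin{equation}
  \label{e.insert}
  Q_{n+1} \geq c \, Q_n \quad \text{for } n \leq \varrho V \,.
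\end{equation}
Choose $r$ such that a ball of radius $r$ has volume at most
$1/(2\varrho)$.  Given $n$ molecules, the points at distance at least
$r$ from all of them fill at least half of $\T$.  If a further molecule
is placed in this set, its interaction energy is at most
$C \sum_k w(q-q_k)$, and the average of this bound over the set is at
most $2CA\varrho$.  Jensen's inequality gives \eqref{e.insert}.
\end{proof}

Let $\E_i$ denote the conditional expectation given all molecules
except the $i$th, and define the seminorm
\begin{equation}
  \|F\|_*^2 = \sum_{i=1}^N \|F - \E_i F\|^2 \,.
\end{equation}
By the \emph{configuration} we mean the collection of all
$(q_i,u_i,\xi_i)$.

\begin{lemma} \label{l.variance}
Let $F \in L^2(\mu)$.  Then
\begin{equation}
  \label{e.ES}
  \bigl\| F - \E[F \mid \text{configuration}] \bigr\| \leq \|F\|_* \,.
\end{equation}
Moreover, there exists $\varrho_0 = \varrho_0(d,A,\beta)>0$ such that,
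if $\varrho \leq \varrho_0$,
\begin{equation}
  \label{e.dobrushin}
  \Var F \leq 2 \, \|F\|_*^2 \,.
\end{equation}
\end{lemma}

\begin{proof}
The Efron--Stein inequality \cite{EfronStein,Steele} states that the
variance of a function of independent variables is at most the sum,
over the variables, of its expected conditional variance given all the
others.  Given the configuration, the momenta of different molecules
are independent centered Gaussian vectors, so the inequality applies.
Its $i$th term is the squared distance from $F$ to the functions that
do not depend on the momenta of molecule $i$, and $\E_i F$ is one such
function.  This proves \eqref{e.ES}.  Estimate \eqref{e.dobrushin} is
proved in the appendix.
\end{proof}

\section{Optimal balance}
\label{s.ob}

Write $\L_0 = \{\cdot, H_0\}$ and $\L_1 = \{\cdot, H_1\}$, so that
$\L = \L_0 + \L_1$ is the time derivative along $S_t$.  The flow of
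$H_0$ has period $\tau = 2\pi/\omega$.  We write $F^t$ for the
composition of a function $F$ with this flow and $\bar F$ for the mean
of $F^t$ over one period.  For instance,
\begin{equation}
  \xi^t = \xi \cos \omega t + \frac{\eta}{\omega} \sin \omega t \,,
  \qquad
  \eta^t = \eta \cos \omega t - \omega \xi \sin \omega t \,.
\end{equation}
For $z \notin \ri\omega\Z$, the operator $z + \L_0$ is invertible on
smooth functions, with
\begin{equation}
  \label{e.resolvent}
  (z + \L_0)^{-1} F
  = \frac1{\re^{z\tau}-1} \int_0^\tau \re^{zs} \, F^s \, \d s \,.
\end{equation}

Consider the ramped Hamiltonian
\begin{equation}
  H_0 + \rho(t) \, H_1 \,, \qquad \rho(t) = \re^{\lambda t} \,,
  \qquad t \leq 0 \,.
\end{equation}
At the linear end $t=-\infty$, the vibrational energy is exactly
conserved.  To transport it to the nonlinear end $t=0$, we look for a
constant of motion of the ramped system in the form of a series
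$\sum_{k \geq 0} \rho(t)^k \, \Phi_k(\lambda)$ which starts with $H_0$.
This leads to the recursion
\begin{equation}
  \label{e.recursion}
  \Phi_0(\lambda) = H_0 \,, \qquad
  (k\lambda + \L_0) \, \Phi_k(\lambda) = - \L_1 \Phi_{k-1}(\lambda) \,.
\end{equation}
By \eqref{e.resolvent}, it determines $\Phi_k(\lambda)$ uniquely for
all complex $\lambda$ with $0 < |\lambda| < \omega/k$.

In \cite{GMO,MMO}, high accuracy results from the order conditions,
which require the derivatives of the ramp to vanish at both ends.  Our
ramp violates them at the nonlinear end, where
$\rho^{(j)}(0) = \lambda^j$.  However, they hold in the mean over any
circle $|\lambda| = \text{const}$.  The first coefficient shows how
this helps.  Let $H_1^t = \sum_j h_j \, \re^{\ri j\omega t}$.  Since
$\L_1 H_0 = -\L_0 H_1$,
\begin{equation}
  \Phi_1(\lambda)
  = \sum_{j \neq 0} \frac{\ri j\omega}{\lambda + \ri j\omega} \, h_j \,.
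\end{equation}
For a single ramp, this differs from the first-order adiabatic
correction $H_1 - \bar H_1$ by a relative error of order
$\lambda/\omega$.  The mean over the circle $|\lambda| = \omega/2$ is
exact, even though the ramps on this circle are very fast.  The same
is true at every order, because the pole of \eqref{e.resolvent} at
$z=0$ is never excited.

\begin{lemma} \label{l.nopole}
For every $n \geq 1$, the function $\Phi_n(\lambda)$ extends
holomorphically to the disc $|\lambda| < \omega/n$, and the extension
is jointly smooth in $\lambda$ and the phase point.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the Poisson algebra of functions which are jointly
smooth in $\lambda$ and the phase point and holomorphic in
$|\lambda| < \omega/n$.  For $F \in \mathcal A$ and $1 \leq k \leq n$,
the equation
\begin{equation}
  \label{e.homological}
  (k\lambda + \L_0) \, \chi = F - \bar F
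\end{equation}
has a solution $\chi \in \mathcal A$.  Indeed, when
\eqref{e.resolvent} is applied to $F - \bar F$, we may replace
$\re^{zs}$ by $\re^{zs}-1$, and the kernel is then holomorphic for
$|z| < \omega$.

We work with polynomials in a variable $\sigma$, with coefficients in
$\mathcal A$, modulo $\sigma^{n+1}$.  Write $X_F = \{\cdot, F\}$, so
that $[X_F, X_K] = X_{\{K,F\}}$.  For
$K = \sum_{k \geq 1} \sigma^k K_k$, set
\begin{equation*}
  \mathcal D_K = \lambda \, \sigma \partial_\sigma + X_{H_0+K} \,.
\end{equation*}
Then \eqref{e.recursion} says that $\sum_k \sigma^k \Phi_k(\lambda)$
lies in the kernel of $\mathcal D_{\sigma H_1}$.  For
$\chi \in \mathcal A$ and $X = X_{\sigma^k \chi}$, expanding in
commutators gives
\begin{equation*}
  \re^{X} \, \mathcal D_K \, \re^{-X} = \mathcal D_{K'} \,, \qquad
  K' = K - \sigma^k \, (k\lambda + \L_0) \, \chi + O(\sigma^{k+1}) \,.
\end{equation*}
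By \eqref{e.homological}, we can achieve $K'_k = \bar K_k$ without
changing the lower coefficients.  Doing so for $k = 1, \dots, n$ in
turn, we obtain an invertible operator $\mathcal C = 1 + O(\sigma)$
with $\mathcal C \, \mathcal D_{\sigma H_1} \, \mathcal C^{-1} =
\mathcal D_Z$ and $\{H_0, Z\} = 0$.  Thus $\mathcal D_Z H_0 = 0$, and
the coefficients of $\mathcal C^{-1} H_0$ solve \eqref{e.recursion} up
to order $n$.  They belong to $\mathcal A$ and, by uniqueness, coincide
with the $\Phi_k(\lambda)$ for $\lambda \neq 0$.
\end{proof}

From now on, $\Phi_k$ stands for $\Phi_k(0)$.  We define the nested
brackets
\begin{equation}
  B_k(t_1, \dots, t_k)
  = \{ \cdots \{ \{ H_0, H_1^{t_1} \}, H_1^{t_2} \}, \dots, H_1^{t_k} \} \,.
\end{equation}

\begin{lemma} \label{l.rep}
The functions $\Phi_k$ are real and even under reversal of all
momenta.  For every $n \geq 1$,
\begin{equation}
  \label{e.telescope}
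  \L \, (H_0 + \Phi_1 + \dots + \Phi_n) = \L_1 \Phi_n \,.
\end{equation}
There are complex measures $\varsigma_k$ on $\R^k$, independent of
$N$ and of total variation at most $(C/\omega)^k$, such that
\begin{equation}
  \label{e.rep}
  \Phi_k = \int B_k(t_1, \dots, t_k) \, \d\varsigma_k \,, \qquad
  \L_1 \Phi_k = \int B_{k+1}(t_1, \dots, t_k, 0) \, \d\varsigma_k \,.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi_k(\lambda)$ is real for real $\lambda$.  Momentum
reversal anticommutes with $\L_0$ and $\L_1$, hence maps
$\Phi_k(\lambda)$ to $\Phi_k(-\lambda)$.  This gives the first claim.
Letting $\lambda \to 0$ in \eqref{e.recursion}, we find
$\L_0 \Phi_k = -\L_1 \Phi_{k-1}$, which implies \eqref{e.telescope}.

Now insert \eqref{e.resolvent} into \eqref{e.recursion}.  Since
$\{F,K\}^s = \{F^s,K^s\}$ and $H_0^s = H_0$,
\begin{equation*}
  \Phi_k(\lambda) = (-1)^k \int_{[0,\tau]^k} B_k(t_1, \dots, t_k)
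  \prod_{j=1}^k \frac{\re^{j\lambda s_j} \, \d s_j}{\re^{j\lambda\tau}-1} \,,
  \qquad t_j = s_j + \dots + s_k \,.
\end{equation*}
On the circle $|\lambda| = \omega/(2k)$, we have
$|j\lambda\tau| \leq \pi$, so the $j$th factor has total variation at
most $C/(j|\lambda|)$.  The product has total variation at most
$(2Ck/\omega)^k/k! \leq (2C\re/\omega)^k$.  By Lemma~\ref{l.nopole},
$\Phi_k$ is the mean of $\Phi_k(\lambda)$ over this circle.  This
proves the first formula in \eqref{e.rep}, and the second follows by
applying $\L_1$.
\end{proof}

\section{Remainder estimates}
\label{s.estimates}

By Lemma~\ref{l.rep}, all growth in $k$ comes from the brackets $B_k$.
To organize their terms, we define a \emph{monomial} to be a finite
tree which carries one factor on each edge and any number of factors
on each vertex.  The admissible factors are
\begin{itemize}
\item[--] on an edge, $(D^\alpha \phi)^t/(A^{\alpha+1} \alpha!)$, where
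  $\alpha \geq 0$ is an integer and the two arguments of $\phi$ are
  assigned to the two end points;
\item[--] on a vertex, the inertia factors
  $g^{(\alpha)}(\xi^t)/(A^{\alpha+1} \alpha!)$;
\item[--] on a vertex, the momentum factors $p_\kappa$,
  $\ell_{\kappa\kappa'}$, and $\eta^t$.
\end{itemize}
The time $t$ may vary from factor to factor.  A \emph{labeling} assigns
a molecule to each vertex so that adjacent vertices get different
molecules; other coincidences are allowed.  The value $M$ of the
monomial is the sum, over all labelings, of the product of its
factors.

The majorant $\hat M$ is obtained by replacing each edge factor by
$w \, (1+U)^{1+\gamma\alpha}$, each inertia factor by $1$, and each
momentum factor by $Y^{1/2}$.  By \eqref{e.ass}, it dominates $M$ term
by term.  We write $\hat M^i$ for the part of $\hat M$ which comes
from labelings that use molecule $i$.  The \emph{size} of a monomial
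with $r$ momentum factors is
\begin{equation}
  s(M) = \frac r2 + \sum_{\text{edges}} (1 + \gamma\alpha) \,.
\end{equation}
In particular, the tree has at most $s(M)+1$ vertices.

\begin{lemma} \label{l.trees}
Each $B_k(t_1, \dots, t_k)$ is a finite linear combination
$\sum c_M M$ of monomials with $1 \leq s(M) \leq 1 + 2bk$.  The
combination does not depend on $N$, and
\begin{equation}
  \label{e.trees}
  \sum |c_M| \, L^{s(M)} \leq C^k \, k! \, L^{1+bk}
  \quad \text{whenever } 1 \leq L^b \leq \omega \,.
\end{equation}
\end{lemma}

\begin{proof}
We use induction and show, in addition, that the monomials in $B_k$
have at most $4k$ factors which carry at most $2k$ derivatives in
total.  First,
\begin{equation*}
  B_1(t) = - \sum_{i \neq j} \eta_i^t \, (\partial_\xi \phi)^t(x_i,x_j)
           - \frac12 \sum_i \eta_i^t \, g'(\xi_i^t) \, |\ell_i|^2
\end{equation*}
consists of monomials of size $1+b$ and $3/2 \leq 1+b$.

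To compute $\{M, H_1^t\}$, apply the Leibniz rule.  Each resulting term
is the bracket of one factor with $H_1^t$, taken in the variables of
the molecule at one vertex $v$ of this factor.  The potential energy
contributes a sum over all other molecules, which attaches a new leaf
to $v$.  Since $\{\ell_{\kappa\kappa'}, |\ell|^2\} = 0$,
$|\{\eta^{t'}, \xi^t\}| \leq 1$, and
$|\{\xi^{t'}, \xi^t\}| \leq 1/\omega$, the possibilities are as follows.
\begin{enumerate}
\item A momentum factor is removed and a new edge with $\alpha=1$ is
  attached.  The size grows by $b$.
\item A factor $\eta^{t'}$ is replaced by
  $g'(\xi^t) \, \ell_{\kappa\kappa'}^2$.  The size grows by $1/2$.
\item An edge factor is differentiated in $q$ or $u$, and $p_\kappa$ or
  $g(\xi^t) \, \ell_{\kappa\kappa'}$ is added.  The size grows by $b$.
\item An edge or inertia factor is differentiated in $\xi$, and either
  a new edge with $\alpha=1$ or $g'(\xi^t) \, \ell_{\kappa\kappa'}^2$
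  is added.  The size grows by an amount between $1$ and $2b$, and the
  coefficient gains a factor $1/\omega$.
\end{enumerate}
Each move adds at most three factors and two derivatives.  As
$L^b \leq \omega$, each move multiplies $L^{s(M)}$, together with the
factor $1/\omega$ in the last case, by at most $L^b$.  Because of the
normalization, the moves which act on a factor with $\alpha$
derivatives have total coefficient at most $C(\alpha+1)$.  The sum of
$\alpha+1$ over all factors is at most $6k$.  Hence the left side of
\eqref{e.trees} grows by a factor of at most $CkL^b$ from $k$ to
$k+1$.
\end{proof}

The next lemma states that, in the mean, a monomial of size $s$
behaves as if all local energies and densities were of order $s$.

\begin{lemma} \label{l.moment}
Every monomial of size $s \geq 1$ satisfies
$\E \hat M \leq N \, (Cs)^s$ and $\|M\|_* \leq \sqrt N \, (Cs)^s$.
\end{lemma}

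\begin{proof}
Suppose that the tree has $e$ edges and $r$ momentum factors.  Each
labeling partitions the vertices into blocks of equal label.  Fix such
a partition, with $j \leq e+1$ blocks.  For two blocks $I \neq J$, let
$m_{IJ}$ be the number of edges joining them and $\alpha_{IJ}$ the
total number of derivatives on these edges.  No edge joins a block to
itself.  We apply \eqref{e.ruelle} and estimate three groups of
factors.

If $m_{IJ} \geq 1$, put $y = m_{IJ} + \gamma\alpha_{IJ} \leq s$.  The
Boltzmann factor of the pair $I,J$ controls the powers of $1+U$, as
\begin{equation*}
  (1+U)^y \, \re^{-\beta U} \leq (Cy)^y
  \leq (C\re)^y \, m_{IJ}! \, s^{\gamma\alpha_{IJ}} \,.
\end{equation*}
By \eqref{e.Y}, the powers of $Y$ contribute at most $(Cs)^{r/2}$.
Finally, the graph on the blocks is connected.  We keep the factors
$w$ on a spanning tree, bound the others by $A$, and integrate over the
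centers, which gives at most $A^e \, V^{1-j}$.  Since
$N^j V^{1-j} \leq N \varrho^{j-1}$, we arrive at
\begin{equation*}
  \E \hat M \leq N \, C^s \, s^{s-e}
  \sum_{\text{partitions}} \, \prod_{\{I,J\}} m_{IJ}! \,.
\end{equation*}

To bound the last sum, build the tree by adding one leaf at a time.
The $l$th leaf either opens a new block or joins one of at most $l$
existing blocks $J$.  In the second case, the product of factorials is
multiplied by $1+m_{IJ}$, where $I$ is the block of the parent and
$m_{IJ}$ counts the edges added earlier.  The total weight of all
choices is at most $1 + l + (l-1) = 2l$.  The sum is therefore at most
$2^e \, e! \leq (2s)^e$, which proves the first estimate.

For the second, note that the terms of $M$ which do not use molecule
$i$ form a function of the other molecules.  Hence
$\|M - \E_i M\| \leq \|\hat M^i\|$.  Moreover,
\begin{equation*}
  \sum_i (\hat M^i)^2 \leq \sum_{v,v'} \hat M_{vv'} \,,
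\end{equation*}
where $M_{vv'}$ is the monomial of size $2s$ obtained from two copies
of the tree by identifying the vertex $v$ of the first with the vertex
$v'$ of the second.  The first estimate now gives
$\|M\|_*^2 \leq (s+1)^2 \, N \, (2Cs)^{2s}$.
\end{proof}

\section{Freezing in equilibrium}
\label{s.freezing}

We now combine the estimates and truncate the series at its smallest
term.

\begin{proposition} \label{p.coeff}
There is a constant $C_1 \geq 1$ such that, for all $k \geq 1$ with
$(k+1)^b \leq \omega$,
\begin{equation}
  \label{e.coeff}
  \|\Phi_k\|_* \leq \sqrt N \, \Bigl( \frac{C_1 \, k^{1/a}}{\omega} \Bigr)^k ,
  \qquad
  \|\L_1 \Phi_k\| \leq \omega \sqrt N \,
  \Bigl( \frac{C_1 \, (k+1)^{1/a}}{\omega} \Bigr)^{k+1} .
\end{equation}
\end{proposition}

\begin{proof}
Let $j^b \leq \omega$.  The monomials in $B_j$ have size at most $Cj$,
so Lemma~\ref{l.moment} gives
$\|M\|_* \leq \sqrt N \, C^j \, j^{s(M)}$.  By Lemma~\ref{l.trees} with
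$L=j$,
\begin{equation*}
  \|B_j\|_* \leq \sqrt N \, C^j \, j! \, j^{1+bj}
  \leq \sqrt N \, (2C \, j^{1/a})^j \,,
\end{equation*}
uniformly in $t_1, \dots, t_j$.  Inserting this bound into
\eqref{e.rep}, we obtain the first estimate in \eqref{e.coeff}, and
also the second with $\|\cdot\|_*$ in place of $\|\cdot\|$.  But
$\L_1 \Phi_k$ is odd under momentum reversal, so its conditional mean
given the configuration vanishes.  By \eqref{e.ES},
$\|\L_1 \Phi_k\| \leq \|\L_1 \Phi_k\|_*$.
\end{proof}

Our first theorem needs no smallness of the density or the
interaction.  Its last estimate shows that the invariant is not
merely a function of the exactly conserved energy and momentum, and
that its fluctuations are of order $\sqrt N$ at least.

\begin{theorem}[Adiabatic invariant at any density]
\label{t.invariant}
Assume \eqref{e.ass} and let $\beta, \varrho > 0$.  There are positive
constants $C$, $c$, and $\omega_0$, depending only on $d$, $A$,
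$\gamma$, $\beta$, and $\varrho$, such that the following holds for
all $\omega \geq \omega_0$, $V \geq 1$, and $2 \leq N \leq \varrho V$.
There exists a smooth real function $\Phi \in L^2(\mu)$ with
\begin{subequations}
\begin{gather}
  \|\Phi \circ S_t - \Phi\| \leq |t| \, \sqrt N \, \re^{-c\omega^a}
  \quad \text{for all } t \in \R \,, \label{e.drift} \\
  \|\Phi - H_0\|_* \leq C \, \sqrt N / \omega \,, \label{e.close}
\intertext{and, for every measurable function $f$,}
  \Bigl\| \Phi - f \Bigl( H, \sum_i p_i \Bigr) \Bigr\|
  \geq \frac{\sqrt N}{2\beta} \,. \label{e.indep}
\end{gather}
\end{subequations}
\end{theorem}

\begin{proof}
Choose $n$ such that $n+1 = \lfloor (\omega/(\re C_1))^a \rfloor$, and
set $\Phi = H_0 + \Phi_1 + \dots + \Phi_n$.  Then
$C_1 k^{1/a}/\omega \leq 1/\re$ and $k^b \leq \omega$ for all
$k \leq n+1$.  By \eqref{e.telescope} and \eqref{e.coeff},
\begin{equation*}
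  \|\L \Phi\| \leq \omega \sqrt N \, \re^{-(n+1)}
  \leq \sqrt N \, \re^{-c\omega^a}
\end{equation*}
for $\omega \geq \omega_0$.  As $S_t$ preserves $\mu$, integration in
time gives \eqref{e.drift}.  Next,
\begin{equation*}
  \|\Phi - H_0\|_* \leq \frac{C_1 \sqrt N}{\omega}
  \sum_{k \geq 1} k^{1/a} \, \re^{-(k-1)} \,,
\end{equation*}
which is \eqref{e.close}.

Finally, let $P$ be the conditional expectation given the
configuration, $H$, and $\sum_i p_i$.  The left side of
\eqref{e.indep} is at least $\|(1-P)\Phi\|$.  By \eqref{e.ES} and
\eqref{e.close},
\begin{equation*}
  \|(1-P)\Phi\| \geq \|(1-P)H_0\| - C \sqrt N/\omega \,.
\end{equation*}
Given the configuration and the total momentum, the kinetic energy in
the center of mass frame is $1/(2\beta)$ times the sum of
$N' = 2dN-d$ squares of independent standard Gaussians.  Exactly $N$ of
these make up $\sum_i \eta_i^2/2$, and the rest of $H_0$ is determined
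by the configuration.  By exchangeability, the conditional mean of
this part, given the sum, is the fraction $N/N'$ of the sum.
Therefore,
\begin{equation*}
  \|(1-P)H_0\|^2 = \frac{N}{2\beta^2} \Bigl( 1 - \frac N{N'} \Bigr)
  \geq \frac{N}{3\beta^2} \,,
\end{equation*}
and \eqref{e.indep} follows after increasing $\omega_0$.
\end{proof}

In the gas phase, the conclusion carries over from $\Phi$ to the
vibrational energy.

\begin{theorem}[Freezing of the vibrational energy]
\label{t.energy}
In the setting of Theorem~\ref{t.invariant}, let
$\varrho \leq \varrho_0$, with $\varrho_0$ as in
Lemma~\ref{l.variance}.  Then, for all $t \in \R$ and uniformly in $N$
and $V$,
\begin{equation}
  \label{e.auto}
  \frac{\Cov(H_0 \circ S_t, H_0)}{\Var H_0}
  \geq 1 - \frac{C}{\omega^2} - C \, t^2 \, \re^{-2c\omega^a} \,.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{e.dobrushin} and \eqref{e.close},
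$\Var(\Phi - H_0) \leq CN/\omega^2$.  Together with \eqref{e.drift},
this yields
\begin{equation*}
  \|H_0 \circ S_t - H_0\|
  \leq \sqrt N \, \bigl( C/\omega + |t| \, \re^{-c\omega^a} \bigr) \,.
\end{equation*}
The left side of \eqref{e.auto} equals
$1 - \|H_0 \circ S_t - H_0\|^2/(2 \Var H_0)$.  Conditioning on the
configuration shows that $\Var H_0 \geq N/(2\beta^2)$, and the claim
follows.
\end{proof}

\begin{remark}
The left side of \eqref{e.auto} is the linear response of the mean
vibrational energy at time $t$ to a change of the initial vibrational
temperature, normalized to one at $t=0$.  Its decay time is the
vibrational relaxation time which the Landau--Teller argument
estimates.  The density $\varrho_0$ does not depend on $\omega$, so
each molecule may undergo exponentially many collisions, including
multiple and repeated ones, during the time covered by the theorem.
\end{remark}

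\section{Two temperatures}
\label{s.two}

We now give the vibrations their own inverse temperature $\beta'>0$,
on which the constants may also depend.  It is convenient to let $N$ be
random.  Let $\m'$ be the one-molecule probability measure with density
proportional to $\exp(-\beta H_1 - \beta' H_0)$.  It has the same
properties as $\m$, including \eqref{e.Y}.  The two-temperature grand
canonical state $\mu'$ is the probability measure whose restriction to
the $N$-molecule phase space is proportional to
\begin{equation}
  \label{e.grand}
  \frac{(\varrho V)^N}{N!} \,
  \exp \Bigl( -\beta \sum_{i<j} \phi(x_i,x_j) \Bigr) \,
  \d (\m')^{\otimes N} \,, \qquad N \geq 0 \,.
\end{equation}
We show that $\mu'$ can be modified, at a small cost in entropy per
volume, so that it becomes almost stationary.  We write $\nu_t$ for
the image of a measure $\nu$ under $S_t$ and $\|\cdot\|_1$ for the
total variation norm.

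\begin{theorem}[Persistence of two temperatures]
\label{t.two}
Assume \eqref{e.ass} and let $\beta, \beta', \varrho, \epsilon > 0$.
There are $c_\epsilon>0$ and $\omega_\epsilon$, depending only on these
numbers and on $d$, $A$, and $\gamma$, such that for all
$\omega \geq \omega_\epsilon$ and
$1 \leq V \leq \exp(c_\epsilon \omega^a)$, there is a probability
measure $\nu$ with
\begin{subequations}
\begin{gather}
  \frac{\d\nu}{\d\mu'} \leq 2 \, \re^{\epsilon (N+V)} \label{e.density}
\intertext{and}
  \|\nu_t - \nu\|_1 \leq \re^{-c_\epsilon \omega^a}
  \quad \text{for } |t| \leq \re^{c_\epsilon \omega^a} \,. \label{e.tv}
\end{gather}
\end{subequations}
\end{theorem}

\begin{proof}
Let $\delta \in (0,1)$ be a small constant, put
$n = \lfloor (\delta\omega)^a \rfloor$, and set
\begin{equation*}
  G = \Phi_1 + \dots + \Phi_n \,, \qquad \Phi = H_0 + G \,, \qquad
  \theta = \beta' - \beta \,.
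\end{equation*}
The constants $C$ and $c$ below do not depend on $\delta$.  Define
\begin{equation*}
  \Lambda_i = Y_i + \sum_{j \neq i} \bigl( w \, (1+U) \bigr)(q_i-q_j) \,,
  \qquad
  \G = \{ \Lambda_i \leq n \text{ for all } i \} \,,
\end{equation*}
and let $\nu$ be the normalization of $1_\G \, \re^{-\theta G} \mu'$.
For each $N$, its density with respect to the Liouville measure is a
constant multiple of $1_\G \exp(-\beta H - \theta \Phi)$.

Step 1: Pointwise bounds on $\G$.  Since
$U \leq \phi \leq A w \, (1+U)$, every pair of molecules in a state
from $\G$ has $1+U \leq Cn$.  Fixing the label of one vertex and
summing over the others, starting from the leaves, we find
$\hat M^i \leq (s+1) \, (Cn)^s$ for each monomial of size $s$.  Now use
\eqref{e.rep} and Lemma~\ref{l.trees} with $L=n$, noting that
$n^{1+b} \leq \delta\omega$.  For $k \leq n$, the terms of $\Phi_k$
which use molecule $i$ are bounded in total by
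\begin{equation*}
  (C/\omega)^k \, k! \, n^{1+bk} \leq n \, (C\delta k/n)^k
  \leq k \, (C\delta)^k \,.
\end{equation*}
The expansion does not depend on $N$, and removing molecule $i$ deletes
exactly these terms.  Thus, for small $\delta$, the removal of one
molecule changes $G$ by at most $C\delta$.  As $\G$ is stable under
removal of molecules, $|G| \leq C\delta N$ on $\G$.  In the same way,
\eqref{e.telescope} gives
\begin{equation}
  \label{e.pointwise}
  |\L \Phi| \leq N \, \omega \, n \, (C\delta)^{n+1}
  \leq N \, \omega^2 \, \re^{-n} \quad \text{on } \G \,.
\end{equation}
Direct differentiation, using \eqref{e.ass}, also shows that
$|\L \Lambda_i| \leq C n^{1+b} \leq C\omega$ on $\G$.

Step 2: The constraint is rarely felt.  By Step~1 and $\phi \geq U$,
the weight
$1_\G \exp(-\theta G - \beta \sum_{k<l} \phi(x_k,x_l))$ of $N$
molecules is at most $C^j \exp(-\beta \sum_{k<l \leq j} U(q_k-q_l))$
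times the weight of the last $N-j$ molecules.  Summing over $N$ in
\eqref{e.grand}, we see that $\nu$ satisfies \eqref{e.ruelle} with $N$
replaced by $\varrho V$ on the right and $\m$ replaced by $\m'$.  So
does $\mu'$.  The first estimate of Lemma~\ref{l.moment} uses nothing
else about the measure, and thus holds for $\nu$ and $\mu'$ with the
same replacement.

For an integer $k \geq 1$, the sum $\sum_i \Lambda_i^k$ is at most
$2^k$ times the sum of two majorants of size $k$: a single vertex with
$2k$ momentum factors, and a star with $k$ edges.  Hence its
expectation is at most $V (Ck)^k$.  By Markov's inequality, with $k$ a
small multiple of $n$, both measures satisfy
\begin{equation}
  \label{e.tail}
  \E \, \# \{ i : \Lambda_i > n/2 \} \leq CV \re^{-cn}
  \qquad \text{and} \qquad \E N \leq CV \,.
\end{equation}

Step 3: Comparison with $\mu'$.  Let $c_\epsilon$ be a sufficiently
small multiple of $\delta^a$, and let $\omega$ be large.  By
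\eqref{e.tail}, the set $\G \cap \{N \leq CV\}$ has $\mu'$-measure at
least $1/2$ for a suitable $C$.  The normalizing constant of $\nu$ is
therefore at least $\frac12 \re^{-C\delta V}$, so that
$\d\nu/\d\mu' \leq 2 \, \re^{C\delta(N+V)}$.  We fix $\delta$ so small
that \eqref{e.density} holds.

Step 4: Stationarity.  Let $\chi_0$ be a smooth function with values
in $[0,1]$ which equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$.  Set
$\tilde\nu = \prod_i \chi_0(\Lambda_i/n) \, \nu$.  By \eqref{e.tail},
$\|\nu - \tilde\nu\|_1 \leq CV\re^{-cn}$.  For each $N$, the measure
$\tilde\nu$ has a compactly supported $C^1$ density with respect to the
Liouville measure.  Its derivative along the flow involves only
$\L\Phi$ and those $\L\Lambda_i$ for which $\Lambda_i > n/2$.
Liouville's theorem, Step~1, and \eqref{e.tail} give
\begin{equation*}
  \|\tilde\nu_t - \tilde\nu\|_1
  \leq |t| \int \bigl( |\theta| \, |\L\Phi|
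       + C\omega \, \# \{ i : \Lambda_i > n/2 \} \bigr) \, \d\nu
  \leq C \, |t| \, V \omega^2 \, \re^{-cn} \,.
\end{equation*}
Altogether,
$\|\nu_t - \nu\|_1 \leq C \, (1+|t|) \, V \omega^2 \, \re^{-cn}$.  This
implies \eqref{e.tv} after lowering $c_\epsilon$ and increasing
$\omega_\epsilon$.
\end{proof}

\begin{remark}
Estimate \eqref{e.density} ensures that $\nu$ has the intended
temperatures.  Under $\mu'$ and given $N$, the $\eta_i$ and $p_i$ are
independent Gaussians.  For $\epsilon \leq 1/16$, Chernoff's bound shows
that each of the inequalities
\begin{equation*}
  \Bigl| \sum_i (\beta' \eta_i^2 - 1) \Bigr| \leq 4\sqrt\epsilon \, (N+V) \,,
  \qquad
  \Bigl| \sum_i \Bigl( \frac{\beta |p_i|^2}{d} - 1 \Bigr) \Bigr|
  \leq 4\sqrt\epsilon \, (N+V)
\end{equation*}
fails with conditional probability at most $2\re^{-2\epsilon(N+V)}$.
Hence, at each time $|t| \leq \exp(c_\epsilon\omega^a)$, both hold with
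$\nu_t$-probability at least
$1 - 8\re^{-\epsilon V} - \re^{-c_\epsilon\omega^a}$.  The density does
not degenerate either.  Estimate \eqref{e.insert}, which also holds for
$\m'$, gives $\mu'(N \leq cV) \leq C\re^{-cV}$, and for small $\epsilon$
a bound of this form passes to $\nu$ by \eqref{e.density}.
\end{remark}

\section{Discussion}

The exponent $a$ can be read off from Proposition~\ref{p.coeff}.  At
order $k$, each bracket costs a factor $k$ for analyticity, a factor
$k^{1/2}$ for the typical speed, and a factor $k^\gamma$ for the inverse
distance of closest approach, while it gains a factor $1/\omega$.  The
optimal order $k \sim \omega^a$ is thus the energy of the collisions
which dominate the Landau--Teller estimate.  Lemma~\ref{l.moment} shows
that clusters of many molecules cost no more than one energetic pair.
We expect $a$ to be optimal for generic interactions.  A proof would
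require control of actual relaxation in a deterministic many-body
system, and we have none.  We also make no claim about the value of
$c$.

Theorem~\ref{t.two} stops short of the thermodynamic limit, and it
concerns a prepared state rather than $\mu'$ itself.  In a volume much
larger than $\exp(c\omega^a)$, there are molecules fast enough to
exchange energy with the vibrations efficiently.  In equilibrium, the
invariance of $\mu$ keeps them rare at all times.  Out of equilibrium,
one would have to show that they do not multiply.  This part of the
Boltzmann--Jeans problem remains open.

The sign of $\phi$ enters the equilibrium theorems only through
Lemmas~\ref{l.ruelle} and~\ref{l.variance} and the existence of the
flow and the Gibbs measure.  An extension to potentials with an
attractive well therefore reduces to static estimates.  Our hypotheses
also regularize the moment of inertia, which for two point masses
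would vanish at zero bond length.  Finally, the construction of
Section~\ref{s.ob} uses only that the fast flow is periodic.  It is
natural to try it on the total cyclotron action of a strongly
magnetized plasma, for which O'Neil and Hjorth \cite{ONeilHjorth}
predict the exponent $2/5$, the formal value of $a$ at $m=1$.  The
Coulomb potential violates \eqref{e.ass.w}, so screening would have to
be taken into account.

\section*{Appendix}

We prove \eqref{e.dobrushin}.  It is an instance of the Poincar\'e
inequality under Dobrushin's condition \cite{Wu}, and we recall the
argument in the form needed here.

By \eqref{e.ass}, there is $v_0 = v_0(d,A,\beta)$ such that, for all
$x'$,
\begin{equation*}
  \int \bigl( 1 - \re^{-\beta\phi(x,x')} \bigr) \, \d\m(x) \leq v_0/V \,.
\end{equation*}
Set $\varrho_0 = 1/(5v_0)$.  The conditional law of $x_i$ is the
normalization of $\exp(-\beta \sum_{j \neq i} \phi(x_i,x_j)) \, \m$.
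This measure has mass at least $1 - \varrho v_0 \geq 4/5$.  When one
molecule $x_j$ is changed, its density changes by at most $2v_0/V$ in
$L^1(\m)$.  Hence the conditional probability of any event changes by
at most $5v_0/(2V) \leq 1/(2N)$.

For a bounded real function $F$, let $\delta_j(F)$ be its maximal
oscillation in $x_j$ with the other molecules fixed.  Then
$\delta_i(\E_i F) = 0$ and
\begin{equation*}
  \delta_j(\E_i F) \leq \delta_j(F) + \frac{\delta_i(F)}{2N}
  \quad \text{for } j \neq i \,.
\end{equation*}
The self-adjoint operator $\Pi = N^{-1} \sum_i \E_i$ therefore
contracts $\sum_j \delta_j$ by the factor $1 - 1/(2N)$, so that
\begin{equation*}
  \|\Pi^k F - \E F\| \leq \Bigl( 1 - \frac1{2N} \Bigr)^k \sum_j \delta_j(F) \,.
\end{equation*}
Bounded functions are dense in $L^2(\mu)$.  By the spectral theorem,
$\Pi \leq 1 - 1/(2N)$ on the functions of mean zero.  We conclude that
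\begin{equation*}
  \|F\|_*^2 = N \, \E [ F \, (1-\Pi) F ] \geq \tfrac12 \Var F \,.
\end{equation*}

\end{document}
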